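\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{enumitem}

\title{On the metric dimension of Hamming graphs over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ag}{\operatorname{ag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

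\maketitle

\begin{abstract}
The metric dimension of a graph is the least number of vertices whose distances identify every vertex. For the Hamming graph on $[q]^n$, it is the number of questions needed in static black-peg Mastermind with $n$ positions and $q$ colors. Jiang and Polyanskii found its asymptotics for fixed $q$. We find them for $q=n^{\beta+o(1)}$. If $\beta<1$, the metric dimension is $(2+o(1))\,n\log q/\log(n/q)$, which closes the factor of two between Chv\'atal's upper bound of 1983 and the entropy bound. If $\beta>1$ and $2\beta/(\beta-1)$ is not an integer, it is $(\lceil 2\beta/(\beta-1)\rceil+o(1))\,q$. Thus an algebraic construction beats Chv\'atal's random one when there are few colors, whereas a random construction is optimal when there are many. The proofs use locally decodable codes of high rate and rainbow cycles in Kikuchi graphs.
\end{abstract}

\section{Introduction}\label{intro}

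A list of vertices of a graph is \emph{resolving} if no two vertices have the same distances to all members of the list. The length of a shortest resolving list is the \emph{metric dimension}. The \emph{Hamming graph} $K_q^{\square n}$ is the Cartesian product of $n$ complete graphs on $q$ vertices. Its vertices are the words in $[q]^n$, and the distance between two words is the number of coordinates in which they differ. We write $m(K_q,n)$ for its metric dimension, and we study this quantity when $q$ grows with $n$.

We call the elements of $[n]$ \emph{positions}, the elements of $[q]$ \emph{colors}, and the members of a list $s^1,\dots,s^m\in[q]^n$ \emph{questions}. The \emph{block} of color $c$ at position $i$ is the set $\{u\in[m]: s^u_i=c\}$, labeled by the pair $(i,c)$. Let $v_{i,c}\in\Z^m$ be its indicator vector. The $q$ blocks at a position partition $[m]$, with empty parts allowed, and the list is resolving exactly when the map
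\begin{equation}\label{summap}
 (x_1,\dots,x_n)\mapsto v_{1,x_1}+\dots+v_{n,x_n}
\end{equation}
is injective. The coordinates of this sum are the answers in the static black-peg version of Mastermind, where all questions are asked at once and each answer is the number of positions in which the question matches the hidden word.

The case $q=2$ is essentially the problem of weighing coins on a spring scale. The lower bound of Erd\H{o}s and R\'enyi~\cite{ER} and the constructions of Lindstr\"om~\cite{L64} and of Cantor and Mills~\cite{CM} give $m(K_2,n)=(2+o(1))n/\log_2 n$. Kabatianski, Lebedev and Thorpe~\cite{KLT} announced the corresponding result for $q=3,4$, and Jiang and Polyanskii~\cite{JP} proved that
\begin{equation}\label{fixedq}
 m(K_q,n)=(2+o(1))\frac{n}{\log_q n}\qquad\text{for every fixed }q\ge2.
\end{equation}
At the other extreme, $m(K_q,2)=\floor{2(2q-1)/3}$ by C\'aceres et al.~\cite{Cac}, and $m(K_q,3)=\floor{3q/2}$ by J\"ager and Drewes~\cite{JD}.

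Less is known when both parameters grow. Chv\'atal~\cite{Chv} showed that, for $q\le n^{1-\varepsilon}$, a random list of $(2+\varepsilon)n(1+2\log_2 q)/\log_2(n/q)$ questions suffices. For large $q$ this is twice the entropy lower bound. Doerr, Doerr, Sp\"ohel and Thomas~\cite{DDST} determined the order of magnitude of $m(K_q,n)$ for all $q\le n$. For $q>n$, Berger, Chute and Stone~\cite{BCS} recorded the bounds $\Omega(n\log q)$ and $O(q\log q)$, and asked for the gap to be narrowed. Our main result gives the leading constant on both sides of $q=n$.

\begin{theorem}\label{main}
Let $q=q(n)\ge2$ satisfy $\log q/\log n\to\beta$ as $n\to\infty$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $0\le\beta<1$, then
\[
 m(K_q,n)=(2+o(1))\frac{n\log q}{\log(n/q)}.
\]
\item If $1<\beta<\infty$, then
\[
 \ceil{\frac{2\beta}{\beta-1}}-o(1)\le\frac{m(K_q,n)}{q}\le\floor{\frac{2\beta}{\beta-1}}+1.
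\]
The two bounds agree unless $\beta=k/(k-2)$ for an integer $k\ge3$.
\end{enumerate}
\end{theorem}

For example, the metric dimension is asymptotic to $2n$ when $q=\lfloor\sqrt n\rfloor$, to $4q$ when $2<\beta<3$, and to $3q$ when $\beta>3$. The main work in part (a) is the construction, and in part (b) it is the lower bound.

We prove the upper bounds in Section~\ref{ub} and the lower bounds in Section~\ref{lb}. In Section~\ref{tight} we combine them, and we also obtain the asymptotics when $q$ is only slightly larger than $n$ and when $q$ is almost exponential in $n$. Section~\ref{open} lists the cases that remain open. Logarithms are natural unless a base is shown. We write $\one_A$ for the indicator vector of a set $A$, and $\one_u$ for $\one_{\{u\}}$.

\section{Upper bounds on $m(K_q,n)$}\label{ub}

We begin with the case of few colors.

\begin{theorem}\label{ubt}
Fix $\varepsilon>0$. If $2\le q\le n^{1-\varepsilon}$, then $m(K_q,n)\le(2+o(1))\,n\log q/\log(n/q)$ as $n\to\infty$.
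\end{theorem}

The outer layer of the construction is the M\"obius function method of Lindstr\"om~\cite{L71}, in the form used by Jiang and Polyanskii~\cite{JP}. In~\cite{JP} the method isolates one integer at a time, and several colors are read off from its digits. This is wasteful when $q$ is a power of $n$. We isolate a vector of about $q$ integers instead, and we read the colors from its parities.

For this we need many disjoint sparse vectors with the same syndrome, which is what a locally decodable code of high rate provides. We use the lifted codes of Guo, Kopparty and Sudan~\cite{GKS}. The next lemma is a version of their dimension estimate, and we include its proof.

\begin{lemma}\label{lines}
Let $d\ge2$, let $b=\ceil{\log_2 d}$, and let $F$ be the field with $2^s$ elements. The span $W$ over $\F_2$ of the indicator vectors of the affine lines in $F^d$ satisfies
\[
 \dim W\le\left(1-2^{-bd}\right)^{\floor{s/b}}2^{sd}.
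\]
\end{lemma}

\begin{proof}
The dimension is the same over $F$ as over $\F_2$. The monomials $x_1^{a_1}\cdots x_d^{a_d}$ with $0\le a_j<2^s$ form a basis of the functions $F^d\to F$. Fix $\floor{s/b}$ disjoint windows of $b$ consecutive binary places. Call a monomial \emph{good} if, in some window, all digits of all $d$ exponents are zero. The bound in the lemma is the number of monomials that are not good, so it is enough to show that a good monomial sums to zero along every line.

In characteristic two, the restriction of the monomial to a line $\{y+tz:t\in F\}$ is a linear combination of powers $t^{e_1+\dots+e_d}$, where each binary digit of $e_j$ is at most the corresponding digit of $a_j$. The sum of $t^e$ over $t\in F$ vanishes unless $e$ is a positive multiple of $2^s-1$. Multiplication by a power of two modulo $2^s-1$ rotates binary digits cyclically, so we can move the zero window to the top. Hence, if $e_1+\dots+e_d>0$, this sum times a suitable power of two is congruent to an integer between $1$ and $d(2^{s-b}-1)<2^s-1$. It is therefore not a multiple of $2^s-1$.
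\end{proof}

\begin{lemma}\label{sparse}
Let $q\to\infty$ and $t=\ceil{\log_2q}+2$. There are integers $Q=q^{1+o(1)}$ and $N=(1-o(1))Q/\log_2q$, and $Q\times q$ integer matrices $B_1,\dots,B_N$, with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item In every row of every $B_i$, the entries have sum zero and the positive entries have sum at most $t$.
\item Every $x\in[q]^N$ is determined by $B_1\one_{x_1}+\dots+B_N\one_{x_N}$ modulo $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lines} with $d=\lfloor\sqrt{\log\log q}\rfloor$ and $s=\ceil{\log_2q/(d-1)}$, and put $Q=2^{sd}=q^{1+o(1)}$. Since $2^{bd}\le(2d)^d=(\log q)^{o(1)}$ and $s/b=(\log q)^{1-o(1)}$, we have $\dim W=o(Q)$. Let $N=\floor{(Q-\dim W)/t}$. Choose points $z_{i,j}\in F^d$, for $i\in[N]$ and $j\in[t]$, whose indicator vectors are linearly independent modulo $W$. Every point lies on at least $2^{s(d-1)}\ge q$ lines, so we can choose distinct lines $\lambda_{i,j,1},\dots,\lambda_{i,j,q-1}$ through $z_{i,j}$.

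Next choose distinct vectors $g_1,\dots,g_q\in\F_2^t$ with sum zero. For instance, for $c<q$ take the binary expansion of $c-1$, followed by $10$ if $c=1$, by $01$ if $c=2$, and by $00$ otherwise. Then $g_q=g_1+\dots+g_{q-1}$ ends in $11$.

Index the rows of $B_i$ by $F^d$. For $c<q$, let column $c$ be
\[
 \sum_{j\,:\,g_c(j)=1}\one_{\lambda_{i,j,c}\setminus\{z_{i,j}\}},
\]
and let column $q$ be minus the sum of the other columns. Distinct lines through a point are disjoint away from that point, which gives (i). After reduction modulo $2$, column $c$ is congruent to $\sum_jg_c(j)\one_{z_{i,j}}$ modulo $W$, and this holds for $c=q$ as well. So the sum in (ii) determines $g_{x_1},\dots,g_{x_N}$.
\end{proof}

For nonnegative integers $u$ and $j$, let $u\wedge j$ be their bitwise AND, and write $u\preceq j$ if $u\wedge j=u$. Let $\nu(j)$ be the number of ones in the binary expansion of $j$, and put $\mu(u,j)=(-1)^{\nu(j)-\nu(u)}$ for $u\preceq j$. Bellman and Shapiro~\cite{BS} showed that
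\begin{equation}\label{digits}
 \sum_{0\le j<T}\nu(j)=\tfrac12T\log_2T+O(T\log\log T).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ubt}]
By \eqref{fixedq} and passing to subsequences, we may assume that $q\to\infty$. Take $t,Q,N$ and $B_1,\dots,B_N$ from Lemma~\ref{sparse}, and let $T$ be a large integer. We use $TQ$ questions, indexed by the pairs $(u,a)$ with $0\le u<T$ and $a\in[Q]$. The positions are the triples $p=(j,k,i)$ with
\[
 0\le j<T,\qquad k\ge0,\qquad 2^{k+1}t\le2^{\nu(j)},\qquad i\in[N].
\]
Let $A_{p,u}$ be the $Q\times q$ matrix whose row $a$ is the indicator vector of the color of question $(u,a)$ at position $p$. Choosing the questions amounts to choosing these matrices, each with one entry $1$ per row and all other entries $0$.

Fix $p=(j,k,i)$. Each sign occurs $2^{\nu(j)-1}\ge2^kt$ times among the numbers $\mu(u,j)$ with $u\preceq j$. By property (i), we can therefore choose the matrices $A_{p,u}$ for $u\preceq j$, one row at a time, so that
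\begin{equation}\label{pa}
 \sum_{u\preceq j}\mu(u,j)A_{p,u}=2^kB_i.
\end{equation}
Here the terms that are not needed all receive the same color and cancel. For every other $u$, put $A_{p,u}=A_{p,u\wedge j}$. If $j<j_0<T$, then some binary digit is $1$ in $j_0$ and $0$ in $j$. Changing this digit of $u$ preserves $A_{p,u}$ and reverses the sign of $\mu(u,j_0)$. Hence
\begin{equation}\label{pb}
 \sum_{u\preceq j_0}\mu(u,j_0)A_{p,u}=0\qquad\text{for }j<j_0<T.
\end{equation}

The answers for a hidden word $x$ form the vectors $D_u=\sum_pA_{p,u}\one_{x_p}$. We recover the colors $x_{(j,k,i)}$ in decreasing order of $j$. Suppose they are known for all $j>j_0$. Form $\sum_{u\preceq j_0}\mu(u,j_0)D_u$ and subtract the contribution of the known colors. By \eqref{pa} and \eqref{pb}, the result is
\[
 \sum_k2^k\sum_{i=1}^NB_i\one_{x_{(j_0,k,i)}}.
\]
By property (ii), this vector modulo $2$ determines the colors with $k=0$. We subtract their contribution, divide by $2$, and continue with $k=1,2,\dots$. Thus the list is resolving.

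It remains to count. Fix $\eta>0$ and take
\[
 T=\ceil{\frac{(2+\eta)\,n\log q}{Q\log(n/q)}}.
\]
As $Q=q^{1+o(1)}$ and $q\le n^{1-\varepsilon}$, we have $\log T=(1+o(1))\log(n/q)$ and $\log t=o(\log T)$. By \eqref{digits}, the number of positions is at least
\[
 N\sum_{0\le j<T}\bigl(\nu(j)-\log_2(2t)\bigr)=(1-o(1))\frac{TQ\log T}{2\log q},
\]
which exceeds $n$ for large $n$. Deleting positions keeps a list resolving. So $m(K_q,n)\le TQ$, and we let $\eta\to0$.
\end{proof}

\begin{remark}
The questions above can be constructed, and the answers decoded, in time polynomial in $n$. Only arithmetic in $F$ and linear algebra over $\F_2$ are needed beyond the steps described.
\end{remark}

For many colors, a first moment argument in the spirit of~\cite{Chv} is enough, provided that all blocks are given the same size.

\begin{proposition}\label{random}
If $k$ is a positive integer with $\bigl((q-1)/n\bigr)^k\ge3q^2$, then $m(K_q,n)\le kq$.
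\end{proposition}

\begin{proof}
Take independent uniformly random permutations $\pi_{i,j}$ of $[q]$, for $i\in[n]$ and $j\in[k]$. Index the questions by $[k]\times[q]$, and let the block of color $c$ at position $i$ be $\{(j,\pi_{i,j}(c)):j\in[k]\}$. Two words $x,x'$ that differ exactly on a set $I$ of $w$ positions have the same answers if and only if, for every $j$, the multisets $\{\pi_{i,j}(x_i)\}_{i\in I}$ and $\{\pi_{i,j}(x'_i)\}_{i\in I}$ are equal. This event depends on the words only through their restrictions to $I$, and it has probability at most $(w!/(q-1)^w)^k$. So the probability that the list is not resolving is at most
\[
 \sum_{w=1}^n\binom nwq^{2w}\left(\frac{w!}{(q-1)^w}\right)^k\le\sum_{w\ge1}\left(\frac{n^kq^2}{(q-1)^k}\right)^w\le\frac12.\qedhere
\]
\end{proof}

\section{Lower bounds on $m(K_q,n)$}\label{lb}

For few colors, the standard entropy argument (see Pippenger~\cite{Pip} and Doerr et al.~\cite{DDST}) gives what we need.

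\begin{proposition}\label{entropy}
For all $n\ge1$ and $q\ge2$, we have $m(K_q,n)\ge 2n\log q/\log\bigl(2\pi e(n/q+1/12)\bigr)$.
\end{proposition}

\begin{proof}
For a uniformly random hidden word, each answer is binomial with variance at most $n/q$. An integer-valued random variable with variance $\sigma^2$ has entropy at most $\frac12\log(2\pi e(\sigma^2+1/12))$; see~\cite[Chapter 8]{CT}. The answers to a resolving list have joint entropy $n\log q$, and entropy is subadditive.
\end{proof}

The rest of this section is devoted to the case of many colors.

\begin{theorem}\label{lbt}
Fix $\beta>1$ and a positive integer $k_0<2\beta/(\beta-1)$. If $q=n^{\beta+o(1)}$, then $m(K_q,n)\ge(k_0+1-o(1))q$.
\end{theorem}

The average size of a block is $m/q$. We must therefore show that many blocks of size at most $k_0$ force a collision in \eqref{summap}. Counting the possible answers does not suffice, as it loses a factor of about two. We find a collision as a closed walk in a Kikuchi graph.

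Kikuchi graphs were introduced by Wein, El Alaoui and Moore~\cite{WEM}. They are the main tool behind the hypergraph Moore bound~\cite{GKM,BKNPW} and behind recent lower bounds for locally decodable codes~\cite{AGKM,BHKL,JM}, where the same exponent $k/(k-2)$ appears. Hsieh et al.~\cite{HKMMS} combined them with arguments about edge-colored graphs. The dependencies relevant to those problems are taken modulo two, and they may use many blocks from one position. A collision in \eqref{summap} has to hold over the integers, and each position involved must supply exactly one block with each sign.

To keep the positions from repeating, we use rainbow walks. Alon, Buci\'c, Sauermann, Zakharov and Zamir~\cite{ABSZZ} proved that a properly edge-colored graph on $N$ vertices with average degree at least a large constant times $\log N\log\log N$ has a rainbow cycle. Lin~\cite{Lin} recently gave a short proof and a generalization, and considered Kikuchi graphs whose edges carry pairs of colors. We need a weighted version in which every edge carries a bounded set of labels, and we prove it in full. The passage to an expanding subgraph, and the idea of both adding and deleting labels, come from~\cite{ABSZZ}.

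Consider a finite loopless multigraph in which every edge $e$ has a weight $w(e)\ge0$ and a nonempty set $C(e)\subseteq[n]$ of labels. The \emph{load} of a label at a vertex is the total weight of the edges at that vertex that carry the label. A walk is \emph{rainbow} if the label sets of its steps are pairwise disjoint.

\begin{lemma}\label{rainbow}
Suppose that the multigraph has $N\ge2$ vertices, that every edge has at most $L$ labels, and that every load is at most $1$. If the total weight is at least $12^{L+1}N\log N\log(4\log N)$, then there is a rainbow closed walk of positive length.
\end{lemma}

\begin{proof}
Write $w[U]$ for the weight of the edges inside a vertex set $U$. Choose a set $H$ of at least two vertices that maximizes $\gamma=w[H]/(|H|\log|H|)$, and discard the other vertices. Then $\gamma\ge12^{L+1}\log(4\log N)$. For nonempty $U\subseteq H$, let $\partial U$ be the set of edges between $U$ and $H\setminus U$. By maximality,
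\begin{equation}\label{iso}
 w(\partial U)=w[H]-w[U]-w[H\setminus U]\ge\gamma|U|\log\frac{|H|}{|U|}.
\end{equation}

Fix a vertex $o\in H$. For $A\subseteq[n]$, let $U(A)$ be the set of endpoints of the rainbow walks from $o$ whose labels all lie in $A$; it contains $o$. Let $A$ contain each label independently with probability $p\in[1/4,1/2]$, and put $g(p)=\E\log(|H|/|U(A)|)$. For $c\notin B\subseteq[n]$, write $B+c$ for $B\cup\{c\}$, and let $\Delta(B,c)=\log(|U(B+c)|/|U(B)|)\ge0$. Differentiating the polynomial $g$ gives
\begin{equation}\label{russo}
 -g'(p)=\frac1{1-p}\sum_B\Pr(A=B)\sum_{c\notin B}\Delta(B,c).
\end{equation}
We claim that
\begin{equation}\label{charge}
 \E\,\frac{w(\partial U(A))}{|U(A)|}\le-3\cdot12^L\,g'(p).
\end{equation}

Take a set $A$ and an edge $e=uv$ with $u\in U(A)$ and $v\notin U(A)$. We assign to $(A,e)$ a pair $(B,c)$, where $c\in C(e)\setminus B$ and $B$ agrees with $A$ outside $C(e)$, so that one of the following holds.
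\begin{enumerate}[label=(\Roman*),nosep]
\item An endpoint of $e$ lies in $U(B+c)\setminus U(B)$, and $|U(B+c)|\le2^L|U(A)|$.
\item An endpoint of $e$ lies in $U(B)$, and both $|U(B)|\le2^L|U(A)|$ and $\Delta(B,c)>\log2$.
\end{enumerate}
If $u\notin U(A\setminus C(e))$, delete the labels of $C(e)$ from $A$ one at a time. The step at which $u$ is lost gives (I). Otherwise we can append $e$ to a rainbow walk to $u$, so $v\in U(A\cup C(e))$. In this case add the missing labels of $C(e)$ to $A$ one at a time. Stop at the first step at which $v$ is reached or the reachable set more than doubles. This step gives (II) if the set more than doubles, and (I) if it does not.

Now fix $(B,c)$. A given edge is assigned to $(B,c)$ for at most $2^L$ sets $A$, and each of them is at most $3^L$ times as likely as $B$. As the loads are at most $1$, the edges of type (I) have total weight at most $|U(B+c)|-|U(B)|$, and those of type (II) have total weight at most $|U(B)|$. So $(B,c)$ accounts for at most
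\[
 12^L\Pr(A=B)\left(1-\frac{|U(B)|}{|U(B+c)|}+\one\bigl[\Delta(B,c)>\log2\bigr]\right)\le3\cdot12^L\Pr(A=B)\,\Delta(B,c)
\]
on the left side of \eqref{charge}. Together with \eqref{russo}, this proves the claim.

By \eqref{iso} and \eqref{charge}, we have $-g'\ge\gamma g/(3\cdot12^L)$ on $[1/4,1/2]$. Hence
\[
 g(1/2)\le\exp\left(-\gamma/12^{L+1}\right)\log N\le1/4.
\]
For $p=1/2$, the set $A$ and its complement $\bar A$ have the same distribution. So some $A$ satisfies $|U(A)|\,|U(\bar A)|\ge e^{-1/2}|H|^2$, and therefore $|U(A)|+|U(\bar A)|>\frac32|H|\ge|H|+1$. The two sets then share a vertex other than $o$. The two rainbow walks from $o$ to this vertex use disjoint labels, and together they form the required closed walk.
\end{proof}

We now fix a resolving list of $m\ge2$ questions, and we translate Lemma~\ref{rainbow} into a statement about its blocks.

\begin{definition}
Fix an integer $R\ge0$ and signs $\sigma_1,\dots,\sigma_R\in\{\pm1\}$. A \emph{move} is a triple $(C,x,y)$, with $C\subseteq[n]$ and $x,y\in[m]^R$, for which there are colors $a_i,b_i$ ($i\in C$) such that $a_i\ne b_i$ for at least one $i$ and
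\begin{equation}\label{move}
 \sum_{i\in C}(v_{i,a_i}-v_{i,b_i})=\sum_{r=1}^R\sigma_r(\one_{y_r}-\one_{x_r}).
\end{equation}
We write $\ag(x,z)$ for the number of coordinates in which two tuples agree.
\end{definition}

\begin{lemma}\label{kikuchi}
Let $\ell$ and $L$ be positive integers, $\kappa=m/\ell$, and $\Lambda\ge\max\{1,R\ell\log m\}$. Consider a finite family of moves $(C,x,y)$, repetitions allowed, with $|C|\le L$ and with weights $w\ge0$. Suppose that, for every $i\in[n]$ and $z\in[m]^R$,
\begin{equation}\label{spread}
 \sum_{\text{moves with }i\in C}w\,(1+\kappa)^{\ag(x,z)}\le1
 \qquad\text{and}\qquad
 \sum_{\text{moves with }i\in C}w\,(1+\kappa)^{\ag(y,z)}\le1.
\end{equation}
Then the total weight $W$ of the family is at most $16L\cdot12^{L+1}\Lambda\log(4\Lambda)$.
\end{lemma}

\begin{proof}
Since the list is resolving, no move has $x=y$. In particular there are no moves if $R=0$, so assume that $R\ge1$. The vertices of our Kikuchi graph are the $N=m^{R\ell}$ arrays $X\in[m]^{R\times\ell}$. Take a move, columns $j_1,\dots,j_R\in[\ell]$, and an array $X$ with $X_{r,j_r}=x_r$ for all $r$. Join $X$ to the array obtained by overwriting each of these entries with $y_r$. Give this edge the weight $w\kappa^R$ and the label set $C$. The total weight of all edges is $W\kappa^R\ell^RNm^{-R}=WN$.

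Let $n_r(X,u)$ count the occurrences of $u$ in row $r$ of $X$. The load of $i$ at $X$ is
\[
 \sum_{\text{moves with }i\in C}w\left(\prod_r\kappa\,n_r(X,x_r)+\prod_r\kappa\,n_r(X,y_r)\right).
\]
Choose an edge uniformly among those with a given move and given columns. Each of its endpoints $X$ is then a uniformly random array with one prescribed entry $z_r$ in each row $r$. The rows are independent, and $\E\,\kappa\,n_r(X,u)\le1+\kappa\one[u=z_r]$. By \eqref{spread}, every label has expected load at most $2$ at each endpoint. By Markov's inequality, with probability at least $1/2$ all labels of the edge have load at most $8L$ at both endpoints.

Keep only the edges with this property, and divide their weights by $8L$. All loads are now at most $1$, and the total weight is at least $WN/(16L)$. If $W$ exceeded the stated bound, Lemma~\ref{rainbow} would give a rainbow closed walk. Along an edge, the vector $\sum_{r,j}\sigma_r\one_{X_{r,j}}$ changes by plus or minus the two sides of \eqref{move}, and a minus sign just exchanges $a_i$ and $b_i$. Summing along the walk gives $\sum_{i\in I}(v_{i,a_i}-v_{i,b_i})=0$ for a set $I$ of distinct positions, with $a_i\ne b_i$ for some $i$. This contradicts the injectivity of \eqref{summap}.
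\end{proof}

All our moves are built in the following way. Write blocks of size $k$ as increasing $k$-tuples. Fix $J\subseteq[k]$ and a partition $[k]\setminus J=J_1\cup J_2$ into parts whose sizes differ by at most one. For blocks $e,f$ that agree on the coordinates in $J$, let $x(e,f)\in[m]^{J_1\cup J_2}$ copy $e$ on $J_1$ and $f$ on $J_2$. With $\sigma_r=-1$ on $J_1$ and $\sigma_r=1$ on $J_2$, we have
\begin{equation}\label{split}
 \one_e-\one_f=\sum_{r\in J_1\cup J_2}\sigma_r\bigl(\one_{x(f,e)_r}-\one_{x(e,f)_r}\bigr).
\end{equation}
The simplest choice takes $e$ and $f$ from the same position. It already gives a bound that is uniform in the size of the blocks.

\begin{proposition}\label{even}
Let $h$ be a positive integer, $0<\delta\le1$, and $q'=\delta q/(2h+1)^2$. Suppose that $q'\ge2^h$ and that $m=m(K_q,n)\le(2h+1-\delta)q$. Put $\ell=\ceil{2m/(q')^{1/h}}$ and $\Lambda=2h\ell\log m$. Then $n=O(h\Lambda\log(4\Lambda))$, with an absolute implied constant.
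\end{proposition}

\begin{proof}
At most $m/(2h+1)$ blocks at a position have size more than $2h$, so at least $\delta q/(2h+1)$ have size at most $2h$. Hence there are a size $k\le2h$ and at least $n/(2h+1)$ positions $i$, each having $q_i\ge q'$ blocks of size $k$. Take $J=\emptyset$. For each such $i$ and each ordered pair of distinct blocks $e,f$ of size $k$ at $i$, give the move $(\{i\},x(e,f),x(f,e))$ the weight $1/(4q_i^2)$. The total weight is at least $n/(8(2h+1))$.

Our choice of $\ell$ gives $(1+\kappa)^h\le q'$. Fix $z$ and one of the sets $J_1,J_2$, and let $t_e$ be the number of its coordinates on which $e$ agrees with $z$. The blocks at $i$ are disjoint, so $\sum_et_e\le h$, and therefore
\[
 \sum_e(1+\kappa)^{t_e}\le q_i+(1+\kappa)^h-1\le2q_i.
\]
Multiplying the estimates for $J_1$ and $J_2$ proves \eqref{spread}. Now apply Lemma~\ref{kikuchi} with $L=1$.
\end{proof}

Proposition~\ref{even} treats blocks of odd size $k$ as if they had size $k+1$, so it yields Theorem~\ref{lbt} only for even $k_0$. To do better, we pair blocks that come from different positions and share a question, and we arrange these pairs along a cycle of positions. Enough cycles are supplied by the next lemma, which is proved in Appendix~\ref{app}. We write $P_I$ for the principal submatrix of $P$ indexed by $I$.

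\begin{lemma}\label{kernel}
Fix $\eta>0$ and an integer $b\ge2$, and let $n$ be sufficiently large. Let $P$ be a symmetric nonnegative $n\times n$ matrix whose row sums are at most $1$ and whose entries sum to at least $n/\log^2n$. Then there are a set $I\subseteq[n]$, a positive integer $a=O_{\eta,b}(1)$ and a number $\tau\ge n^{-2}$ such that every entry of $P_I^a$ is at most $\tau$, and $\tr P_I^{ab}\ge\tau n^{1-\eta}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{lbt}]
Suppose that, for some fixed $\delta>0$ and arbitrarily large $n$, there is a resolving list of length $m\le(k_0+1-\delta)q$. At most one block at each position is empty, so $m\ge q-1$ and $m=n^{\beta+o(1)}$. At each position, at least $\delta q/(k_0+1)-1$ blocks have size between $1$ and $k_0$. Hence there are $k\in[k_0]$ and a family $\cB$ of at least $\delta'nm$ blocks of size $k$, where $\delta'>0$ is a constant.

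Fix $\theta\in(0,1)$ with $(\beta-1+\theta)k_0/2<\beta-2\theta$. Put $\ell=\lceil n^{1-\theta}\rceil$ and $\kappa=m/\ell$. For large $n$, we have $\kappa\ge1$ and
\begin{equation}\label{room}
 \kappa^{k/2}\le mn^{-2\theta}.
\end{equation}

\medskip\noindent\emph{Step 1: groups of blocks.}
We use a greedy decomposition modeled on that of Basu, Hsieh, Kothari and Lin~\cite{BHKL}. For nonempty $J\subseteq[k]$, a \emph{$J$-cluster} is a set of blocks that agree on the coordinates in $J$. Its blocks share a question, so they lie at distinct positions and number at most $n$. The \emph{score} of a $J$-cluster is its size times $\omega(|J|)$, where
\[
 \omega(t)=\kappa^{\min\{t,\,k/2\}}.
\]
As long as more than half of $\cB$ remains, remove from it a cluster of maximum score, over all $J$.

At each of these steps some $\{1\}$-cluster has size at least $\delta'n/2$. So the removed cluster has size at least $\delta'n\,\omega(1)/(2\kappa^{k/2})$. This equals $\delta'n/2$ if $k=1$. If $k\ge2$, it is at least $\delta'n^{2\theta}/2$, by \eqref{room} and $n\kappa\ge m$. In both cases it exceeds $2$.

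By the pigeonhole principle, there are a set $J$ and a power of two $D\ge2$ such that the removed $J$-clusters with size in $[D,2D)$ contain $\Omega(nm/\log n)$ blocks in total. Trim each of them to exactly $D$ blocks, and call the resulting sets \emph{groups}. Let $\cB'$ be their union, so that $|\cB'|=\Omega(nm/\log n)$, and let $s=|J|$. All of $\cB'$ was still present when the first of these clusters was removed, and that cluster had score less than $2D\omega(s)$. Consequently, for $1\le t\le k$,
\begin{equation}\label{codegree}
 \text{at most }\frac{2D\,\omega(s)}{\omega(t)}\text{ blocks of $\cB'$ take given values on $t$ given coordinates.}
\end{equation}
We use this $J$ in \eqref{split}. Since $s\ge1$, both $J_1$ and $J_2$ have size at most $k/2$.

\medskip\noindent\emph{Step 2: links between positions.}
A \emph{link} from $i$ to $j$ is an ordered pair $(f,e)$ of distinct blocks in the same group, with $f$ at position $i$ and $e$ at position $j$. Necessarily $i\ne j$, and a link from $i$ to $j$ is determined by either of its blocks. Whenever there is exactly one link from $i$ to $j$, discard it. Let $P(i,j)$ be the number of remaining links from $i$ to $j$, divided by $mD$.

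The matrix $P$ is symmetric. Its row sums are at most $1$, because a position has at most $m$ nonempty blocks. For large $n$, its entries sum to at least
\[
 \frac{|\cB'|(D-1)-n^2}{mD}\ge\frac{n}{\log^2n}.
\]
For $z\in[m]^{J_1\cup J_2}$, define the nonnegative matrix
\[
 E_z(i,j)=\frac1{mD}\sum_{\text{links $(f,e)$ from $i$ to $j$}}\left((1+\kappa)^{\ag(x(e,f),z)}-1\right).
\]
We claim that all row sums and column sums of $E_z$ are at most $n^{-\theta}$.

The summand equals $\sum_S\kappa^{|S|}$, where $S$ runs over the nonempty subsets of $J_1\cup J_2$ on which $x(e,f)$ agrees with $z$. Fix $S$ and a position $i$, and consider either the links from $i$ or the links to $i$. Call the block at position $i$ \emph{near}, and the other block \emph{far}. Agreement on $S$ prescribes $r_1$ coordinates of the near block and $r_2$ coordinates of the far block, where $r_1,r_2\le k/2$ and $r_1+r_2=|S|\le k-s$.

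If $r_1\ge1$, then the near block is determined, and the far block is prescribed on $s+r_2$ coordinates. By \eqref{codegree}, the contribution of $S$ is at most
\[
 \frac2m\cdot\kappa^{r_1+r_2}\frac{\omega(s)}{\omega(s+r_2)}\le\frac2m\cdot\kappa^{k/2}.
\]
Indeed, the exponent of $\kappa$ on the left is $r_1$ if $s+r_2\le k/2$, and is at most $r_1+r_2+s-k/2$ otherwise. If $r_1=0$, we use instead that the far block determines the near one. By \eqref{codegree}, the contribution is then at most
\[
 \frac2m\cdot\kappa^{r_2}\frac{\omega(s)}{\omega(r_2)}=\frac2m\cdot\omega(s)\le\frac2m\cdot\kappa^{k/2}.
\]
Summing over $S$ and using \eqref{room} proves the claim.

\medskip\noindent\emph{Step 3: moves from closed chains.}
Apply Lemma~\ref{kernel} to $P$, with $\eta=\theta/2$ and $b=\ceil{4/\theta}+1$, to obtain $I$, $a$ and $\tau$. Put $L=ab=O(1)$. A \emph{chain} consists of positions $i_0,i_1,\dots,i_L=i_0$ in $I$, together with a link $(f^t,e^t)$ from $i_{t-1}$ to $i_t$ for each $t\in[L]$. Give every chain the weight $\tau^{-1}(mD)^{-L}$. The total weight is $\tau^{-1}\tr P_I^L\ge n^{1-\theta/2}$.

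For each chain, let $t_1$ be the least index such that $i_{t_1}=i_{t_0}$ for some $t_0<t_1$. Then $t_1\ge t_0+2$, and the positions $i_{t_0+1},\dots,i_{t_1}$ are distinct. Keep only the chains with one fixed pair $(t_0,t_1)$, chosen so as to retain a fraction at least $L^{-2}$ of the weight. Among these, keep only the chains with $e^{t_0+1}\ne f^{t_0+2}$. This retains at least half of the remaining weight: given the positions and the other links, there are at least two choices for link number $t_0+2$, and at most one of them is excluded.

For a retained chain, let $C=\{i_{t_0+1},\dots,i_{t_1}\}$. Let $x$ be the concatenation of the tuples $x(e^t,f^t)$ for $t_0<t\le t_1$, and let $y$ be the concatenation of the tuples $x(f^t,e^t)$. In the sum $\sum_{t_0<t\le t_1}(\one_{e^t}-\one_{f^t})$, every position of $C$ supplies exactly one block with each sign, and the two blocks at $i_{t_0+1}$ are different. By \eqref{split}, the triple $(C,x,y)$ is a move. All these moves have the same signs and the same $R\le kL$.

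\medskip\noindent\emph{Step 4: verifying \eqref{spread}.}
Fix $z\in[m]^R$, and cut it into pieces $z^t$ for $t_0<t\le t_1$. Let $M_t=(P+E_{z^t})_I$ for these $t$, and let $M_t=P_I$ for the other $t\in[L]$. No move contains a position outside $I$. For $i\in I$, summing over all chains through $i$ gives
\[
 \sum_{\text{moves with }i\in C}w\,(1+\kappa)^{\ag(x,z)}\le\frac1\tau\sum_{t=1}^L(M_{t+1}\cdots M_LM_1\cdots M_t)(i,i).
\]
Expand each product into at most $2^L$ products whose factors are $P_I$ or of the form $(E_{z^t})_I$. All factors have row sums and column sums at most $1$. Consider one such product, and let $g$ be the number of its factors of the second kind.

If $g\ge2/\theta$, then by Step 2 all its entries are at most $n^{-2}\le\tau$. If $g<2/\theta$, then $L\ge(2g+1)a\ge(g+1)a+g$, so the product contains $a$ consecutive factors $P_I$. The entries of $P_I^a$ are at most $\tau$, and multiplication by the remaining factors preserves this bound. Hence the displayed sum is at most $L2^L$. The same holds for $y$ in place of $x$, as this only replaces each $E_{z^t}$ by its transpose.

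After dividing all weights by $L2^L$, we have a family of moves that satisfies \eqref{spread} and has total weight $\Omega(n^{1-\theta/2})$. But Lemma~\ref{kikuchi} bounds this weight by $O(n^{1-\theta}\log^2n)$, a contradiction.
\end{proof}

\section{Asymptotically tight cases}\label{tight}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) follows from Theorem~\ref{ubt} and Proposition~\ref{entropy}. In part (b), the integer $k=\floor{2\beta/(\beta-1)}+1$ satisfies $k(\beta-1)>2\beta$, so Proposition~\ref{random} gives the upper bound for large $n$. The lower bound is Theorem~\ref{lbt} with $k_0=\ceil{2\beta/(\beta-1)}-1$.
\end{proof}

Because Proposition~\ref{even} is uniform in its parameters, we can also go beyond both ends of the range $1<\beta<\infty$.

\begin{corollary}\label{ends}
Let $n\to\infty$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $q=n^{1+o(1)}$ and $\log(q/n)/\log\log n\to+\infty$, then
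\[
 m(K_q,n)=(2+o(1))\frac{q\log q}{\log(q/n)}.
\]
\item If $q\ge3n^3+3$ and $\log q\log\log q=o(n)$, then $m(K_q,n)=(3-o(1))q$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $\rho=\log q/\log(q/n)$. Then $\rho\to\infty$, and $\rho\le\log q$ for large $n$. Proposition~\ref{random} applies with some $k=(2+o(1))\rho$, which gives the upper bound.

For the lower bound, fix $\varepsilon>0$, put $h=\floor{\rho/(1+2\varepsilon)}$, and suppose that $m(K_q,n)\le2hq$. We apply Proposition~\ref{even} with $\delta=1$. As $q'=q^{1-o(1)}$, we have $(q')^{1/h}\ge(q/n)^{1+\varepsilon}\ge2$ for large $n$. Thus $\ell\le1+4hn(n/q)^\varepsilon$. Since $(q/n)^\varepsilon$ exceeds every fixed power of $\log n$, it follows that
\[
 h\Lambda\log(4\Lambda)\le\ell(\log n)^{O(1)}=o(n),
\]
a contradiction. Now let $\varepsilon\to0$.

(b) We have $(q-1)^3\ge q^2(q-3)\ge3q^2n^3$, so Proposition~\ref{random} gives $m(K_q,n)\le3q$. If $m(K_q,n)\le(3-\delta)q$ for a fixed $\delta\in(0,1]$, then Proposition~\ref{even} with $h=1$ has $\ell=O_\delta(1)$. It gives $n=O_\delta(\log q\log\log q)$, contrary to the hypothesis.
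\end{proof}

Theorem~\ref{main}(a) and Corollary~\ref{ends}(a) are two cases of the single formula
\[
 m(K_q,n)=(2+o(1))\,\frac{\max\{n,q\}\,\log q}{|\log(q/n)|}.
\]
The constant $2$ has different origins on the two sides. For $q<n$, it comes from the concentration of each answer in a window of width about $\sqrt{n/q}$. For $q>n$, it comes from the fact that a collision involves two words.

\section{Open problems}\label{open}

Our results do not give the leading constant near $q=n$. The order of magnitude of $m(K_n,n)$ is $n\log n$ by~\cite{DDST}.

\begin{problem}
Does $m(K_n,n)/(n\log n)$ converge, and if so, to what?
\end{problem}

The construction in Section~\ref{ub} needs $Q/q=(n/q)^{o(1)}$, and the ratio $Q/q$ is governed by the length of the lines in Lemma~\ref{sparse}. Extending it to values of $q$ close to $n$ appears to require codes of rate tending to $1$ with much smaller locality.

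\begin{problem}
Does the formula in Theorem~\ref{main}(a) hold whenever $q=o(n)$?
\end{problem}

Finally, for each integer $k\ge3$, the ratio $m(K_q,n)/q$ drops from about $k+1$ to about $k$ when $q=n^{k/(k-2)+o(1)}$. By Proposition~\ref{random}, the drop is complete once $q$ is a sufficiently large constant multiple of $n^{k/(k-2)}$.

\begin{problem}
Is $m(K_q,n)=(k+1+o(1))q$ whenever $q=n^{k/(k-2)+o(1)}$ and $q=o\bigl(n^{k/(k-2)}\bigr)$?
\end{problem}

\begin{thebibliography}{99}\small

\bibitem{ABSZZ} N. Alon, M. Buci\'c, L. Sauermann, D. Zakharov and O. Zamir. Essentially tight bounds for rainbow cycles in proper edge-colourings. arXiv:2309.04460.

\bibitem{AGKM} O. Alrabiah, V. Guruswami, P. K. Kothari and P. Manohar. A near-cubic lower bound for 3-query locally decodable codes from semirandom CSP refutation. In \emph{STOC}, 2023.

\bibitem{BKNPW} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang. The hypergraph Moore bound. arXiv:2607.14068.

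\bibitem{BHKL} A. Basu, J.-T. Hsieh, P. K. Kothari and A. D. Lin. Improved lower bounds for all odd-query locally decodable codes. In \emph{FOCS}, 2025.

\bibitem{BS} R. Bellman and H. N. Shapiro. On a problem in additive number theory. \emph{Ann. of Math.} 49 (1948), 333--340.

\bibitem{BCS} A. Berger, C. Chute and M. Stone. Query complexity of Mastermind variants. arXiv:1607.04597.

\bibitem{Cac} J. C\'aceres, C. Hernando, M. Mora, I. M. Pelayo, M. L. Puertas, C. Seara and D. R. Wood. On the metric dimension of Cartesian products of graphs. \emph{SIAM J. Discrete Math.} 21 (2007), 423--441.

\bibitem{CM} D. G. Cantor and W. H. Mills. Determination of a subset from certain combinatorial properties. \emph{Canad. J. Math.} 18 (1966), 42--48.

\bibitem{Chv} V. Chv\'atal. Mastermind. \emph{Combinatorica} 3 (1983), 325--329.

\bibitem{CT} T. M. Cover and J. A. Thomas. \emph{Elements of Information Theory}, second edition. Wiley, 2006.

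\bibitem{DDST} B. Doerr, C. Doerr, R. Sp\"ohel and H. Thomas. Playing Mastermind with many colors. \emph{J. ACM} 63 (2016).

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi. On two problems of information theory. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 8 (1963).

\bibitem{GKS} A. Guo, S. Kopparty and M. Sudan. New affine-invariant codes from lifting. In \emph{ITCS}, 2013.

\bibitem{GKM} V. Guruswami, P. K. Kothari and P. Manohar. Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random. In \emph{STOC}, 2022.

\bibitem{HKMMS} J.-T. Hsieh, P. K. Kothari, S. Mohanty, D. Munh\'a Correia and B. Sudakov. Small even covers, locally decodable codes and restricted subgraphs of edge-colored Kikuchi graphs. \emph{Int. Math. Res. Not.}, 2025.

\bibitem{JD} G. J\"ager and F. Drewes. The metric dimension of $\Z_n\times\Z_n\times\Z_n$ is $\lfloor 3n/2\rfloor$. \emph{Theoret. Comput. Sci.} 806 (2020).

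\bibitem{JM} O. Janzer and P. Manohar. A $k^{q/(q-2)}$ lower bound for odd query locally decodable codes from bipartite Kikuchi graphs. In \emph{FOCS}, 2025.

\bibitem{JP} Z. Jiang and N. Polyanskii. On the metric dimension of Cartesian powers of a graph. \emph{J. Combin. Theory Ser. A} 165 (2019), 1--14.

\bibitem{KLT} G. Kabatianski, V. Lebedev and J. Thorpe. The Mastermind game and the rigidity of the Hamming space. In \emph{ISIT}, 2000.

\bibitem{Lin} A. D. Lin. A short proof and generalization of the rainbow cycle theorem and improved bounds for binary even-query LCCs. arXiv:2611.05034.

\bibitem{L64} B. Lindstr\"om. On a combinatory detection problem I. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 9 (1964), 195--207.

\bibitem{L71} B. Lindstr\"om. On M\"obius functions and a problem in combinatorial number theory. \emph{Canad. Math. Bull.} 14 (1971), 513--516.

\bibitem{Pip} N. Pippenger. An information-theoretic method in combinatorial theory. \emph{J. Combin. Theory Ser. A} 23 (1977), 99--104.

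\bibitem{WEM} A. S. Wein, A. El Alaoui and C. Moore. The Kikuchi hierarchy and tensor PCA. In \emph{FOCS}, 2019.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{kernel}}\label{app}

\begin{proof}
Let $T=\ceil{4/\eta}+1$. For $0\le j\le T$, put $a_j=2b^j$ and $\delta_j=2^{-j}/\log^2n$. Call $I\subseteq[n]$ \emph{$j$-dense} if the entries of $P_I$ sum to at least $\delta_jn$. The set $[n]$ is $j$-dense for every $j$. Define
\[
 \tau_j=\min_{I\ j\text{-dense}}\ \max_{i\in I}P_I^{a_j}(i,i).
\]
Clearly $\tau_j\le1$. If $I$ is $j$-dense, then the largest eigenvalue of $P_I$ is at least $\delta_j$. Since $a_j$ is even, $\tr P_I^{a_j}\ge\delta_j^{a_j}$, and so $\tau_j\ge\delta_j^{a_j}/n\ge n^{-2}$ for large $n$. As $T\eta/2>2$, there is an index $j<T$ with $\tau_{j+1}\ge n^{-\eta/2}\tau_j$.

Take $a=a_j$ and $\tau=\tau_j$, and let $I$ attain the minimum that defines $\tau_j$. The matrix $P_I^a$ is positive semidefinite with diagonal entries at most $\tau$, so all its entries are at most $\tau$.

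Let $I'$ be the set of $i\in I$ with $P_I^{ab}(i,i)\ge\tau_{j+1}$. If $|I'|\le\delta_jn/4$, then deleting $I'$ decreases the sum of the entries by at most $\delta_jn/2$, so $I\setminus I'$ is $(j+1)$-dense. Deleting indices cannot increase the entries of a power of a nonnegative matrix. Thus every diagonal entry of $P_{I\setminus I'}^{a_{j+1}}$ would be less than $\tau_{j+1}$, contradicting the definition of $\tau_{j+1}$. Therefore $|I'|>\delta_jn/4$, and for large $n$,
\[
 \tr P_I^{ab}\ge\frac{\delta_jn}{4}\cdot n^{-\eta/2}\tau\ge\tau n^{1-\eta}.\qedhere
\]
\end{proof}

\end{document}
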